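# On the algebraization of webs: optimal bounds on the rank in dimension > 2

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous déterminons le plus grand rang d'un $d$-tissu non algébrisable en dimension $n\ge 3$, puis celui d'un tel tissu irréductible, à une unité près lorsque $n\le4$ divise $d$.

**Abstract.** Let $n\ge3$ and $d\ge 2n$. The largest rank of a non-algebraizable $d$-web of codimension one in $\mathbb C^n$ is $\pi(n,d-1)+1$, where $\pi$ is Castelnuovo's number. If $d>2n$ and every non-zero abelian relation involves all the foliations, this largest rank drops to $\sum_{j\ge1}(d-jn)^+$. The second statement is proved for $n\ge5$, and for $n=3,4$ with an uncertainty of one when $n$ divides $d$. Both extend the theorem of Bol and Trépreau on webs of rank $\pi(n,d)$.

## 1. Introduction

### 1.1. Webs and their rank

All objects are complex analytic. A $d$-web $\mathcal T$ is given by functions $u_1,\dots,u_d$ on a small connected neighbourhood $M$ of $0\in\mathbb C^n$, such that any $n$ of the *conormals* $l_\alpha=du_\alpha$ are independent at every point. An *abelian relation* is a $d$-tuple $z=(z_\alpha)$ of functions of one variable with
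$$\sum_\alpha z_\alpha(u_\alpha)\,du_\alpha=0 .$$
It is *complete* if no $z_\alpha$ vanishes identically. The relations form a vector space $E$, whose dimension is the rank $\rho(\mathcal T)$. Chern's bound is
$$\rho(\mathcal T)\le\pi(n,d)=\sum_{j\ge1}\big(d-j(n-1)-1\big)^+ .$$
We call $\mathcal T$ *irreducible* if all its non-zero relations are complete.

### 1.2. The algebraization problem below maximal rank

The points of a reduced curve of degree $d$ in $\mathbb P^n$ are hyperplanes of the dual space. When the general hyperplane section is in general position, they are the leaves of a $d$-web. A web locally isomorphic to such a web is *algebraizable*.

After Bol [Bo] for $n=3$, and the work of Chern and Griffiths [CG], Trépreau proved the following.

**Theorem** ([Tr, §2.3]). *Let $n\ge3$ and $d\ge2n$. If the $1$-jets of the abelian relations at some point span a space of dimension $2d-3n+1$, the web is algebraizable near that point. This applies whenever $\rho(\mathcal T)=\pi(n,d)$.*

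Accounts are given in [Pe] and [PP], and [PT] treats webs of maximal rank in higher codimension. We know of no earlier theorem that deduces algebraizability from a rank smaller than $\pi(n,d)$.

For curves there is a theory below the maximal genus. Put
$$\varpi(n,d)=\sum_{j\ge1}(d-jn)^+ .$$
Eisenbud and Harris [EH, Ch. 3] showed that a non-degenerate integral curve of degree $d>2n$ in $\mathbb P^n$ lies on a surface of minimal degree if its genus exceeds $\varpi(n,d)$, or $\varpi(n,d)+1$ when $n\mid d$. The same number turns out to govern the algebraization of webs.

### 1.3. Statement of the main results

**Theorem 1.1.** *Let $n\ge3$ and $d\ge2n$. Every $d$-web of rank at least $\pi(n,d-1)+2$ is algebraizable. There is a non-algebraizable $d$-web of rank $\pi(n,d-1)+1$.*

This bound is below $\pi(n,d)$ as soon as $d\ge3n-1$. The example attaining it is an algebraic web with one foreign foliation added. Our main result says that, down to $\varpi(n,d)$, adding a few foliations is the only way to lose algebraizability.

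**Theorem 1.2.** *Let $n\ge3$, $d\ge2n+1$ and $\rho(\mathcal T)>\varpi(n,d)$. If $n\le4$ and $n\mid d$, assume $\rho(\mathcal T)>\varpi(n,d)+1$. Then either $\mathcal T$ is algebraizable, or it contains an algebraizable $(d-e)$-web $\mathcal T'$ of positive rank with*
$$1\le e\le d/n-2,\qquad \rho(\mathcal T)-\rho(\mathcal T')\le\pi(n,e)+2e-1 .$$
*In particular, if $\mathcal T$ is irreducible, it is algebraizable.*

**Theorem 1.3.** *For all $n\ge3$ and $d\ge2n+1$ there is an irreducible non-algebraizable $d$-web of rank $\varpi(n,d)$.*

Thus the largest rank of an irreducible non-algebraizable web is exactly $\varpi(n,d)$ if $n\ge5$ or $n\nmid d$. For $n=3,4$ and $n\mid d$ it is $\varpi(n,d)$ or $\varpi(n,d)+1$, and we have not decided which.

For large $d$ we have $\pi\sim d^2/(2n-2)$ and $\varpi\sim d^2/(2n)$. For example, when $(n,d)=(3,20)$ the maximal rank is $81$. Rank $74$ suffices for algebraization, and rank $58$ suffices for an irreducible web.

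Theorem 1.1 is a short consequence of Trépreau's theorem. Theorem 1.2 is not, because its hypothesis does not directly supply the relations of low valuation from which he derives his differential equations. We start instead from relations of high valuation. They give those equations with possible poles, and a transport equation combined with a Riccati equation excludes the poles (§3). We can then use the method of Blaschke, Bol and Trépreau (§§4–5). A borderline case, with conormals on a curve of genus one, needs a different argument (§6).

### 1.4. Linearization and the converse of Abel's theorem

We use two known results.

* The converse of Abel's theorem [Gr], [PP, Ch. 4]: a web of hyperplanes with a complete abelian relation is the web of a reduced curve of degree $d$, and its relations are rational $1$-forms on that curve.
* An $(n+2)$-web has a unique holomorphic projective connection for which its leaves are totally geodesic [Pi].

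The flatness of this connection, and the fact that further leaves are totally geodesic, are analytic identities. Hence **a web with $d\ge n+2$ that is linearizable near some point of $M$ is linearizable near $0$**. It will therefore suffice to linearize near a generic point and to exhibit a complete relation.

### 1.5. What happens at the bounds

*The example in Theorem 1.1.* Take distinct numbers $\theta_1,\dots,\theta_d$ and put $\ell_\alpha=\sum_{\mu=0}^{n-1}\theta_\alpha^\mu x_\mu$. The web defined by $\ell_1,\dots,\ell_{d-1}$ has rank $\pi(n,d-1)$ [Tr, §2.2]. Add the function $u_d=\ell_d+\ell_1^2$. It is a sum of functions of $\ell_1,\dots,\ell_n$, so the rank increases. The first $d-1\ge n+2$ foliations determine the projective connection, and the leaves of the last one are not hyperplanes. So the web is not linearizable, and by the first part of Theorem 1.1 its rank is exactly $\pi(n,d-1)+1$.

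*Proof of Theorem 1.3.* Let $\Sigma$ be the ruled surface of a semistable bundle of rank $2$ and degree $n$ on an elliptic curve. Let $Y$ be the tautological class and $f$ the fibre. Then $Y^2=n$ and $K_\Sigma\equiv-2Y+nf$.

A line bundle of class $aY+bf$, with $a\ge1$, has a semistable direct image of rank $a+1$ and slope $s=an/2+b$. If $s>0$, it has $h^1=0$ and $h^0=(a+1)s$. It is base point free if $s>1$ and very ample if $s>2$.

Choose a smooth section $Y_0$ of class $Y$. Its normal bundle $N$ has degree $n$. So its deformations $Y_x$ form a smooth $n$-dimensional family $M$ with tangent space $H^0(N)$.

Write $d=mn+\varepsilon$ with $1\le\varepsilon\le n$, so that $m\ge2$. Choose a line bundle of class $(m+1)Y+(\varepsilon-n)f$ whose restriction to $Y_0$ is not a power of $N$. Let $C$ be a general member of its linear system. Both $C$ and $K_\Sigma+C$ have slope $(m-1)n/2+\varepsilon>2$, and $C-Y_0$ has positive slope. Hence $C$ is smooth and connected, and it cuts on $Y_0$ a general member of a complete linear system of degree $d$.

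The $d$ points $u_\alpha(x)$ of $Y_x\cap C$ define $d$ foliations of $M$. Their conormals at $0$ are the images of $Y_0\cap C$ under $|N|$. They are in general position, and their $j$-th powers have rank $\min(d,jn)$. By §2.1 below, the web has rank at most $\varpi(n,d)$.

Contract a section of $K_\Sigma+C$ with a section of the normal bundle of $Y_x$. The result is a $1$-form on $Y_x$ with simple poles on $Y_x\cap C$. By the residue theorem, the residue of our section along $C$ is an abelian relation. This gives
$$h^0(K_\Sigma+C)=m\big((m-1)n/2+\varepsilon\big)=\varpi(n,d)$$
independent relations. So these are all the relations, and the web is irreducible because $C$ is.

Suppose it were the web of a projective curve $C'$. Since $K_\Sigma+C$ is very ample, the ratios of the relations would define a rational map $C'\to C$ extending the identification of the $d$ branches. By Abel's theorem on $C'$, every holomorphic $1$-form on $C$ would then be a relation. But $\Sigma$ has irregularity one, so $C$ has genus $\varpi(n,d)+1$. This is a contradiction. ∎

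## 2. Relations of given valuation and a sharper version of Theorem 1.2

### 2.1. Symbols

Let $E_q(x)\subset E$ consist of the relations whose components $z_\alpha$ all vanish to order at least $q$ at $u_\alpha(x)$. The *symbol* of $z\in E_q(x)$ is the vector $\big(z_\alpha^{(q)}(u_\alpha(x))\big)_\alpha\in\mathbb C^d$. The symbols form a space $K_q\simeq E_q/E_{q+1}$. Let $k_q$ be its dimension for generic $x$, so that $\rho(\mathcal T)=\sum_q k_q$.

From now on $x$ is generic. We freely replace $M$ by smaller open sets, which need not contain $0$, while keeping the same space $E$. The $E_q$ are then subbundles of $M\times E$.

Vectors of $\mathbb C^d$ are multiplied coordinatewise, and $UU'$ denotes the span of the products. Orthogonality refers to $\sum a_\alpha b_\alpha$. The *weight* of a vector is the number of its non-zero coordinates. We write $\mathcal P_j(\theta)$ for the space of vectors $G(\theta)$, where $G$ is a polynomial of degree at most $j$. Put
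$$V=\{(l_\alpha(v))_\alpha:\ v\in T_xM\}.$$

A section $\varphi$ of $E_q$ with symbol $b$ has components
$$\varphi_\alpha(x;s)=b_\alpha(x)\,\frac{(s-u_\alpha(x))^q}{q!}+O\big((s-u_\alpha(x))^{q+1}\big).\tag{2.1}$$
For $q\ge1$, its derivative along a vector field $X$ is a section of $E_{q-1}$ with symbol $-(Xu_\alpha)b_\alpha$. Therefore
$$K_0\perp V,\qquad VK_q\subset K_{q-1},\qquad K_q\perp V^{q+1}.$$
In particular $k_q\le d-\dim V^{q+1}$.

Products of linear forms show that $V^j$ maps onto $\mathbb C^I$ whenever $|I|\le j(n-1)+1$. So *a non-zero element of $K_q$ has weight at least $(q+1)(n-1)+2$.*

### 2.2. Growth of the symbols; proof of Theorem 1.1

Lemmas 2.1 and 2.4 are variants of known results on products of linear codes, due to Randriambololona [Ra] and to Mirandola and Zémor [MZ].

**Lemma 2.1.** *If $q\ge1$ and $k_q>0$, then $k_{q-1}\ge\dim VK_q\ge k_q+n-1$.*

*Proof.* Choose $n-1$ indices in the support of $K_q$, forming a set $I$. The restriction $VK_q\to\mathbb C^I$ is onto. Its kernel contains $vK_q$, where $v\in V$ vanishes exactly on $I$. Finally $vK_q\simeq K_q$, since weights in $K_q$ exceed $n-1$. ∎

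If $k_1\le d-2n$, the lemma gives $k_q\le(d-2-(q+1)(n-1))^+$ for all $q\ge1$. Together with $k_0\le d-n$, this yields $\rho(\mathcal T)\le\pi(n,d-1)+1$.

Under the hypothesis of Theorem 1.1 we therefore have $k_1=d-2n+1$, and then $k_0=d-n$. Trépreau's theorem applies at a generic point. There is a complete relation, because $K_0=V^\perp$ has full support. Theorem 1.1 follows by §1.4.

### 2.3. A refinement of Theorem 1.2

**Theorem 2.2.** *Let $n\ge3$ and $d\ge2n+1$. Suppose that $k_r>(d-(r+1)n)^+$ for some $r$. If $n\le4$, exclude the case where $k_r=1$ and $d=(r+1)n$. Then the conclusion of Theorem 1.2 holds. Moreover, for $x$ in a non-empty open set, the relations of $E_r(x)$ involve only foliations of the algebraizable subweb.*

Theorem 1.2 follows by summing over $r$. Here is another consequence: *a web that has at each point one complete relation vanishing to order $r>d/n-1$ is algebraizable.* For $n\ge5$, the inequality $r\ge d/n-1$ suffices.

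The rest of the paper proves Theorem 2.2. Let $q$ be the least integer with $k_q>d-(q+1)n$. Then $1\le q\le r$, $k_q\ge1$ and $k_{q-1}\le d-qn$. Lemma 2.1 forces
$$k:=k_q=d-(q+1)n+1,\qquad K_{q-1}=VK_q,\qquad k_{q-1}=k+n-1.\tag{2.2}$$
If $k=1$, then $q=r$ and $d=(q+1)n$, so that $q\ge2$ and $n\ge5$. Let $A\subset\{1,\dots,d\}$ be the support of $K_q$.

### 2.4. The case of equality

**Lemma 2.3.** *Let $\theta\in\mathbb C^I$ have distinct coordinates, and let $U\subset\mathbb C^I$ contain no vector of weight one. Then $U$ is a direct sum of $\dim(U+\theta U)-\dim U$ non-zero spaces of the form $b\,\mathcal P_j(\theta)$.*

*Proof.* Every non-zero member of the pencil spanned by $1,\theta:U\to U+\theta U$ is injective. So the Kronecker normal form of this pencil has only blocks of type $\mathcal P_j\to\mathcal P_{j+1}$. ∎

**Lemma 2.4.** *If $k\ge2$, there are vectors $\kappa,a,\theta\in\mathbb C^A$, with $\kappa$ and $a$ nowhere zero and the $\theta_\alpha$ distinct, such that on $A$*
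$$V=\kappa\,\mathcal P_{n-1}(\theta),\qquad K_q=a\,\mathcal P_{k-1}(\theta).\tag{2.3}$$

*Proof.* Weights in $K_q$ are at least $2n$, so $|A|\ge2n+k-1$. Choose $I\subset A$ with $n-2$ elements and put $A'=A\setminus I$. The spaces $V$, $K_q$ and $K_{q-1}$ restrict injectively to $A'$, and their images contain no vector of weight one.

The elements of $V$ vanishing on $I$ form a pencil $\langle v_0,v_1\rangle$. For generic $v_0$, the ratio $\theta=v_1/v_0$ has distinct coordinates on $A'$. The space $v_0K_q+v_1K_q$ lies in the kernel of the surjection $K_{q-1}\to\mathbb C^I$, which has dimension $k+1$. By Lemma 2.3, $K_q=b\,\mathcal P_{k-1}(\theta)$ on $A'$.

Hence $V\mathcal P_{k-1}(\theta)$ has dimension $n+k-1$ on $A'$. By Lemma 2.3, each of the $k-1$ successive multiplications by $\mathcal P_1(\theta)$ raises the dimension. So $\dim(V+\theta V)=n+1$, and $V=\kappa\,\mathcal P_{n-1}(\theta)$ on $A'$. In other words, the conormals indexed by $A'$ lie on a rational normal curve with parameter $\theta$.

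If we change one element of $I$, the two curves share at least $n+2$ points and so coincide. Thus $V=\kappa\,\mathcal P_{n-1}(\theta)$ on all of $A$, after a generic choice of $v_0$.

Finally, let $b_j\in K_q$ extend $\theta^jb$. The vector $\kappa(b_{j+1}-\theta b_j)\in K_{q-1}$ is supported on $I$, hence is zero. Take $a=b_0$. ∎

We call (2.3) the *rational case*. It also holds when $k=1$ and the conormals indexed by $A$ lie on a rational normal curve. The remaining possibility is the *elliptic case*, treated in §6.

## 3. Differential conditions of order one and of order two

### 3.1. Notation

In §§3–5 we are in the rational case. Choose a frame $X_0,\dots,X_{n-1}$ such that
$$X_\mu u_\alpha=\kappa_\alpha\theta_\alpha^\mu\qquad(\alpha\in A).$$
A *polynomial* will mean a polynomial in $t$ whose coefficients depend on $x$ but not on $\alpha$. We often omit the index $\alpha$. By (2.2),
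$$p:=|A|-k-1-(q+1)(n-1)=q-1-(d-|A|).\tag{3.1}$$

Let $\Pi_A=\prod_{\alpha\in A}(t-\theta_\alpha)$. The orthogonal of $\mathcal P_j(\theta)$ in $\mathbb C^A$ is $\mathcal P_{|A|-j-2}(\theta)/\Pi_A'(\theta)$. Since $K_q\perp V^{q+1}$, we get $p\ge0$ and
$$a\kappa^{q+1}=P(\theta)/\Pi_A'(\theta)$$
for a polynomial $P$ of degree at most $p$, with $P(\theta_\alpha)\neq0$. Consequently, in $\mathbb C^A$,
$$(V^{q+1-i}K_q)^\perp=\kappa^iP(\theta)^{-1}\,\mathcal P_{p+i(n-1)}(\theta),\qquad1\le i\le q+1.\tag{3.2}$$
Under a change of parameter on the rational normal curve, $P$ transforms as a binary form of degree $p$. We choose the parameter so that $\deg P=p$ and no conormal of $\mathcal T$ is the point $t=\infty$.

### 3.2. Consequences of integrability

Define polynomials $c_{\mu\nu}$ of degree at most $n-1$ by $[X_\mu,X_\nu]u=\kappa\,c_{\mu\nu}(\theta)$. Put
$$\sigma=\log\kappa,\qquad w=X_1\theta-\theta X_0\theta .$$
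The identities for $[X_0,X_\mu]$ and $[X_1,X_\mu]$ read
$$X_\mu\sigma=\theta^\mu X_0\sigma+\mu\theta^{\mu-1}X_0\theta-c_{0\mu}(\theta),\qquad X_\mu\theta=\theta^\mu X_0\theta+\mu\theta^{\mu-1}w+e_\mu(\theta),\tag{3.3}$$
where $e_\mu=tc_{0\mu}-t^\mu c_{01}-c_{1\mu}$ has degree at most $2n-2$.

For $0\le\mu,\nu\le n-2$, let $L_{\mu\nu}=X_{\mu+1}X_\nu-X_\mu X_{\nu+1}$. From (3.3),
$$\kappa^{-1}L_{\mu\nu}u=(\nu-\mu)\,\theta^{\mu+\nu-1}w+(\text{a polynomial of degree}\le3n-4\text{, evaluated at }\theta).\tag{3.4}$$

Since $n\ge3$, we can form the vector field $H=X_2-2\theta X_1+\theta^2X_0$ and the operators $L=X_2X_0-X_1^2$ and $L^*=X_0X_2-X_1^2$. Put $h=e_2$, which has degree at most $n+1$. Then (3.3) gives
$$H\theta=h(\theta),\qquad H\sigma=2\theta c_{01}(\theta)-c_{02}(\theta),\qquad L^*u=\kappa\big(\theta c_{01}(\theta)-w\big).\tag{3.5}$$
So $H$ acts on functions of $(x,\theta)$ through the vector field
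$$\widetilde H=X_2-2tX_1+t^2X_0+h\,\partial_t ,$$
which raises degrees in $t$ by at most $n$.

**Lemma 3.1.** *There are polynomials $\beta$ and $\gamma$, of degrees at most $n$ and $2n$, such that*
$$Hw=2w^2+\beta(\theta)w+\gamma(\theta).$$

*Proof.* Let $D=X_1-\theta X_0$, so that $w=D\theta$. For constant $t$, write
$$[X_2-2tX_1+t^2X_0,\;X_1-tX_0]=\sum_\mu r_\mu(t)X_\mu,\qquad\deg r_\mu\le2 .$$
Then $[H,D]=2wD-h(\theta)X_0+\sum r_\mu(\theta)X_\mu$. Both $H$ and $D$ annihilate $u$, so $h(\theta)=\sum r_\mu(\theta)\theta^\mu$. Applying the bracket to $\theta$ and using (3.3) gives
$$Hw=D\big(h(\theta)\big)+2w^2+\sum_\mu r_\mu(\theta)\big(\mu\theta^{\mu-1}w+e_\mu(\theta)\big).$$
It remains to note that $D(h(\theta))=(\partial_th)(\theta)\,w+(X_1h-tX_0h)(\theta)$. ∎

### 3.3. The second order conditions

**Proposition 3.2.** *There are polynomials $m_{\mu\nu}$ of degree at most $n-1$ such that $L_{\mu\nu}u_\alpha=\kappa_\alpha m_{\mu\nu}(\theta_\alpha)$ for all $\alpha\in A$.*

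*Proof.* **Step 1: the conditions hold with denominator $P$.** Let $\Lambda=L_{\mu\nu}$ and write
$$\Lambda\big(g(u_\alpha)\big)=\lambda_\alpha g''+(\Lambda u_\alpha)g' .$$
Then $\lambda_\alpha=0$ on $A$. Let $\varphi$ be a section of $E_q$. Its components outside $A$ have order at least $q+1$, so $\Lambda\varphi$ is a section of $E_{q-1}$.

Suppose that $\alpha\notin A$ and that the $\alpha$-components of $E_q$ are not all zero. Let $j\ge q+1$ be their least order. By (2.2), $E_{q-1}$ is spanned by the sections of $E_q$ and their first derivatives, so its $\alpha$-components have order at least $j-1$. If $\lambda_\alpha\ne0$, some $(\Lambda\varphi)_\alpha$ would have order $j-2$. Hence $\lambda_\alpha=0$.

Applying $\Lambda$ to a primitive of a relation $z$ gives
$$\sum_\alpha\big(\lambda_\alpha z'_\alpha(u_\alpha)+z_\alpha(u_\alpha)\Lambda u_\alpha\big)=0 .$$
Take for $z$ a derivative of order $q$ of $\varphi$ at $x$. By the preceding paragraph, the terms with $\alpha\notin A$ vanish at $x$. Hence $(\Lambda u_\alpha)_{\alpha\in A}\perp V^qK_q$, and (3.2) gives
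$$\Lambda u\in\kappa\,P(\theta)^{-1}\mathcal P_{p+n-1}(\theta).\tag{3.6}$$
This proves the proposition if $p=0$. Assume now $p\ge1$, so that $q\ge2$ by (3.1).

**Step 2: a transport equation.** Let $b$ be the symbol of $\varphi$. By (2.1), the symbol of $L\varphi$ is $-(\kappa Hb+b\,Lu)$ on $A$. Let $y$ be a section of $(VK_q)^\perp\subset\mathbb C^A$. Since $K_{q-1}=VK_q$,
$$\sum_A y\,(\kappa Hb+b\,Lu)=0 .$$
We also have $\sum_Ayb\,X_\mu u=0$. Apply $X_2$, $-2X_1$ and $X_0$ to this identity for $\mu=0,1,2$ respectively, and add:
$$\sum_A\big(\kappa H(yb)+yb\,(L+L^*)u\big)=0 .$$
Subtracting the previous equation, we find $\kappa Hy+y\,L^*u\in K_q^\perp$.

Put $N=p+(q+1)(n-1)=|A|-k-1$. By (3.2) we may take $y=\kappa^qG(\theta)/P(\theta)$, where $G$ has constant coefficients and degree at most $N-n$. By (3.5) and (3.2),
$$hG'+G\,(qH\sigma+\theta c_{01})-G\chi\in\mathcal P_N(\theta),\qquad\text{where }\ \chi=w+\frac{\widetilde HP}{P}(\theta).$$
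The first two terms lie in $\mathcal P_N(\theta)$. Hence $G(\theta)\chi\in\mathcal P_N(\theta)$ for all such $G$.

Taking $G=1$ shows that $\chi$ is given by a polynomial of degree $j\le N$. If $j>n$, the choice $G=t^{N+1-j}$ gives a contradiction, because $N+1<|A|$. Therefore $w=\widetilde w(x,\theta)$, where
$$\widetilde w=-\widetilde HP/P+(\text{a polynomial of degree}\le n).$$

**Step 3: there are no poles.** The expression
$$P^2\big(\widetilde H\widetilde w-2\widetilde w^2-\beta\widetilde w-\gamma\big)$$
is a polynomial of degree at most $2p+2n$. By Lemma 3.1 it vanishes at every $\theta_\alpha$ with $\alpha\in A$. Since $p\le q-1$,
$$|A|-2p-2n=k-1+(q-1)(n-1)-p>0 .$$
So the polynomial is zero.

Let $t=\tau(x)$ be a root of $P$ of multiplicity $j$. Let $\eta$ be the value of $\widetilde H(t-\tau)$ at $t=\tau$. The polar part of $\widetilde w$ there is $-j\eta/(t-\tau)$. Comparing the double poles in $\widetilde H\widetilde w=2\widetilde w^2+\beta\widetilde w+\gamma$ gives
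$$j\eta^2=2j^2\eta^2 .$$
As $j$ is a positive integer, $\eta=0$. Thus $\widetilde w$ is a polynomial of degree at most $n$.

By (3.4), $\Lambda u=\kappa\,m(\theta)$ with $\deg m\le3n-4$. Since $|A|>p+3n-4$, comparison with (3.6) shows that $\deg(Pm)\le p+n-1$. So $\deg m\le n-1$. ∎

### 3.4. The subweb $\mathcal T'$

By Proposition 3.2, we can subtract a vector field from each $L_{\mu\nu}$ to obtain operators $L'_{\mu\nu}$ that annihilate every function of $u_\alpha$, for every $\alpha\in A$. Call any index with this property *good*.

The symbols of the $L_{\mu\nu}$ define the rational normal curve. So $X_\mu u_\alpha=\kappa_\alpha\theta_\alpha^\mu$ and the conclusion of Proposition 3.2 hold for all good $\alpha$. Let $B$ be the set of the other indices, and let $E'\subset E$ consist of the relations whose components in $B$ are zero. By (3.1), $|B|\le q-1$.

**Lemma 3.3.** *We have $E_q(x)\subset E'$. If $B\neq\emptyset$, then $\dim E/E'\le\pi(n,|B|)+2|B|-1$.*

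*Proof.* Apply a generic linear combination of the $L'_{\mu\nu}$ to a primitive of $z\in E$. We obtain
$$\sum_{\alpha\in B}\big(f_\alpha z'_\alpha(u_\alpha)+g_\alpha z_\alpha(u_\alpha)\big)=0,$$
where $(f_\alpha,g_\alpha)\not\equiv(0,0)$. Put $\epsilon_\alpha=1$ if $f_\alpha\not\equiv0$, and $\epsilon_\alpha=0$ otherwise.

At a generic $x$, filter $E/E'$ by $j=\min_{\alpha\in B}(\operatorname{ord}z_\alpha-\epsilon_\alpha)\ge-1$. The graded piece with $j=-1$ has dimension at most $|B|$. For $j\ge0$, the lowest order term of the equation is a linear relation among the $l_\alpha^j$, $\alpha\in B$. So that piece has dimension at most $(|B|-j(n-1)-1)^+$. Summing gives the bound.

The pieces with $j\ge q$ vanish. An element of $E_q(x)$ has order at least $q+1$ on $B$, so it belongs to $E'$. ∎

Let $\mathcal T'$ consist of the foliations that occur in some relation of $E'$. Its space of relations is $E'$, and it has a complete relation. It contains the foliations indexed by $A$, so the number $e$ of omitted foliations satisfies
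$$|B|\le e\le q-1\le d/n-2 .$$
To prove Theorem 2.2 in the rational case, it remains to linearize $\mathcal T'$.

## 4. The standard method: the curves $C(x)$ generate a surface

Sums and products now run over the $d'=d-e$ foliations of $\mathcal T'$. The computation in §4.1 is Trépreau's [Tr, §5].

### 4.1. A computation

For $0\le\mu\le n-2$, put $N_\mu=m_{\mu1}-t\,m_{\mu0}$, which has degree at most $n$. Proposition 3.2 with $\nu=0,1$ gives
$$X_{\mu+1}\kappa-X_\mu(\kappa\theta)=\kappa\,m_{\mu0}(\theta),\qquad X_{\mu+1}\theta-\theta X_\mu\theta=N_\mu(\theta).$$
The second equation says that the vector fields
$$D_\mu=X_{\mu+1}-tX_\mu+N_\mu\partial_t$$
are tangent to each hypersurface $t=\theta_\alpha(x)$. There they project to generators of the tangent space of the $\alpha$-th foliation.

For $z\in E'$, write $z_\alpha$ for $z_\alpha(u_\alpha(x))$ and put
$$Z_z(x,t)=\sum_\alpha\frac{\kappa_\alpha z_\alpha}{t-\theta_\alpha}.$$
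We have $\sum\kappa_\alpha z_\alpha\theta_\alpha^j=0$ for $j\le n-1$. In particular $tZ_z=\sum\kappa_\alpha\theta_\alpha z_\alpha/(t-\theta_\alpha)$. The derivatives of the $z_\alpha$ therefore cancel in the following expression:
$$(X_{\mu+1}-tX_\mu)Z_z=\sum_\alpha\kappa_\alpha z_\alpha\left(\frac{m_{\mu0}(\theta_\alpha)}{t-\theta_\alpha}+\frac{N_\mu(\theta_\alpha)}{(t-\theta_\alpha)^2}\right).$$
Expand the numerators around $t$. The terms polynomial in $\theta_\alpha$ have degree at most $n-2$ and sum to zero. We obtain
$$D_\mu Z_z=(m_{\mu0}-\partial_tN_\mu)\,Z_z .$$

The function $F_z=Z_z\prod_\alpha(t-\theta_\alpha)$ is a polynomial of degree at most $d'-n-1$. By the tangency noted above,
$$D_\mu F_z=g_\mu F_z,\tag{4.1}$$
where the $g_\mu$ are holomorphic on $M\times\mathbb C$ and independent of $z$.

### 4.2. The surface $S$

The $F_z$ define a meromorphic map $\Phi$ from $M\times\mathbb P^1$ to the projective space $\mathbb P(E'^*)$. Let $C(x)$ be the image of $\{x\}\times\mathbb P^1$, and let $S$ be the Zariski closure of the image of $\Phi$. Put $E'_j=E_j\cap E'$.

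The value $F_z(x,\theta_\alpha)$ equals $z_\alpha$ times a unit. Hence $F_z$ vanishes to order at least $j$ along $\{x\}\times\mathbb C$ if and only if $z\in E'_j(x)$. In particular, $E'_1(x)$ is the space of linear forms vanishing on $C(x)$.

**Lemma 4.1.** *The map $\Phi(x,\cdot)$ is birational onto $C(x)$. The variety $S$ is an irreducible surface, and $\Phi$ has generic rank two.*

*Proof.* The space $V^qK_q$ contains non-zero vectors $b$ and $\theta b$. They are the values at $x$ of relations $z,\tilde z\in E'$, and $F_{\tilde z}(x,t)=tF_z(x,t)$. This proves birationality.

A form of degree $j$ on $\mathbb P(E'^*)$ pulls back to a polynomial $F$ of degree at most $j(d'-n-1)$ with $D_\mu F=jg_\mu F$. Suppose $F$ vanishes to order exactly $i$ along $\{x\}\times\mathbb C$. Take local coordinates $\xi_\mu$ dual to the $X_\mu$ at $x$. The leading form of $F$ in $\xi$ is annihilated by every $\partial_{\xi_{\mu+1}}-t\partial_{\xi_\mu}$. So it equals
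$$g(t)\Big(\sum_\mu t^\mu\xi_\mu\Big)^i,\qquad\deg g\le j(d'-n-1)-i(n-1).$$
Summing over $i$, the Hilbert function of $S$ is $O(j^2)$. Hence $\dim S\le2$, and $S$ is irreducible because $M\times\mathbb P^1$ is.

A non-zero element of $E_q(x)$ vanishes on $C(x)$ but not on the image of $\Phi$. So $\Phi$ cannot have generic rank one, and $\dim S=2$. ∎

## 5. End of the proof in the rational case

Let $\widetilde S\to S$ be a resolution of singularities. After shrinking $M$, the map $\Phi$ lifts to a holomorphic map $\widetilde\Phi:M\times\mathbb P^1\to\widetilde S$ that is a submersion at the generic point of each $\{x\}\times\mathbb P^1$. The images $\widetilde C(x)$ form a holomorphic family of irreducible rational curves. Let $\delta$ be their self-intersection.

By §2.1, the derivative of a section of $E'_1$ with non-zero symbol, in any non-zero direction, lies outside $E'_1$. So $x\mapsto E'_1(x)$ is an immersion, and $x\mapsto\widetilde C(x)$ is locally injective.

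By (4.1), the $D_\mu$ annihilate $\widetilde\Phi$. Therefore the point
$$p_\alpha(x)=\widetilde\Phi(x,\theta_\alpha(x))\in\widetilde C(x)$$
is constant along the leaves of the $\alpha$-th foliation. Two distinct curves of the family thus meet, and $\delta>0$.

The Albanese map of $\widetilde S$ contracts these rational curves. Since $\delta>0$, it is constant by the Hodge index theorem. Hence the $\widetilde C(x)$ belong to a single linear system $|\widetilde C|$. This step replaces the theorem of Enriques used in [BB] and [Tr].

Let $\mathcal H$ be the hyperplane class on $\widetilde S$. An element of $E_q(x)\setminus E_{q+1}(x)$ defines a section of $\mathcal H$ vanishing to order exactly $q$ along $\widetilde C(x)$. So $K_q$ injects into the space of sections of $\mathcal H-q\widetilde C$ on $\widetilde C(x)$. As $\mathcal H\cdot\widetilde C\le d-n-1$, (2.2) gives
$$d-(q+1)n+1=k\le d-n-q\delta .$$
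Therefore $\delta\le n-1$. It follows that
$$n\le\dim|\widetilde C|\le h^0\big(\widetilde C(x),\mathcal O(\widetilde C)\big)\le\delta+1\le n .$$

All these inequalities are equalities. In particular $|\widetilde C|$ cuts a complete series of degree $\delta$ on the normalization of $\widetilde C(x)$, so it has no base point. The map $x\mapsto\widetilde C(x)$ is a local isomorphism onto an open set of $|\widetilde C|\simeq\mathbb P^n$. It sends the $\alpha$-th leaf through $x$ into the hyperplane of curves passing through $p_\alpha(x)$. Thus $\mathcal T'$ is linearizable, and it is algebraizable by §1.4. ∎

## 6. The elliptic case

Here $n\ge5$, $q\ge2$, $d=(q+1)n$ and $K_q=\mathbb Ca$. The conormals indexed by $A$ do not lie on a rational normal curve. We show that $\mathcal T$ itself is algebraizable.

### 6.1. The conormals lie on a curve of genus one

We identify $A$ with a set of points of $\mathbb P^{n-1}$. It has at least $3n-1$ elements. It imposes at most $2n$ conditions on quadrics, because $aV^2\subset K_{q-2}$ and $k_{q-2}\le d-(q-1)n=2n$. It also has the following property.

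$(*)$ *A quadric containing all but at most $n$ points of $A$ contains $A$.*

Otherwise, multiplying by suitable linear forms would give a form of degree $q+1$ that is non-zero at exactly one point of $A$. This contradicts $a\perp V^{q+1}$.

The next lemma is due to Fano and to Eisenbud and Harris [EH, Ch. 3] for points in uniform position. We adapt the argument of the latter, using $(*)$ instead.

**Lemma 6.1.** *The set $A$ lies on a linearly normal integral curve $Y$ of degree $n$ and arithmetic genus one.*

*Proof.* Choose $I\subset A$ and $\theta=v_1/v_0$ as in Lemma 2.4. On $A$, the space $v_0V+v_1V$ lies in the kernel of $V^2\to\mathbb C^I$, which has dimension at most $n+2$. By Lemma 2.3, $A\setminus I$ lies on a rational normal curve or on a rational normal surface scroll of degree $n-2$, possibly a cone. Both are cut out by quadrics. By $(*)$, the first is excluded and the scroll contains $A$.

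Lift $A$ to the ruled surface resolving the scroll. Let $\mathcal H$ be its hyperplane class and $R$ its fibre, so that $\mathcal H^2=n-2$ and $h^0(2\mathcal H)=3n-3$. A fibre contains at most two points of $A$.

The quadrics through $A$ cut a subsystem of $|2\mathcal H|$ of dimension at least $n-4$. Let $Y_1$ be its fixed part, $D$ the class of its moving part, and $s$ the number of base points of the moving part. If the general moving member is irreducible, restricting the system to it gives
$$D^2\ge s+n-5 .$$
The same inequality holds if the moving part is composed with a pencil and $s\ge1$. There are three cases.

* **$D\cdot R=2$.** Then $Y_1$ consists of $j$ fibres, and $D^2=4(n-2-j)\ge0$. Also $s\ge3n-1-2j\ge1$. This contradicts the inequality.

* **$D\cdot R=1$.** Then $Y_1$ is a section of degree $\delta$ plus $j$ fibres, and $D^2=3(n-2)-2\delta-2j$. At most $s+2j\le2n-1-2\delta$ points of $A$ lie off the section. So the section contains at least $n$ points of $A$ and is non-degenerate, whence $\delta\ge n-1$. It is then a rational normal curve missing at most one point of $A$, which $(*)$ excludes.

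* **$D\cdot R=0$.** Then $s=0$, $A\subset Y_1$ and $\deg Y_1\le2(n-2)-(n-4)=n$. A degenerate component of degree $\delta$ contains at most $\delta+1$ points of $A$. As $|A|>2n+1$, some component $Y$ is non-degenerate, and it misses at most three points of $A$. By $(*)$ it has degree $n$ rather than $n-1$.

Only the third case remains. The curve $Y$ contains more than $2n$ points of $A$, so it imposes at most $2n$ conditions on quadrics. A non-degenerate integral curve of degree $n$ in $\mathbb P^{n-1}$ has arithmetic genus $0$ or $1$. In genus $0$ it imposes $2n+1$ conditions [GLP]. So $Y$ has genus one. It is then projectively normal and cut out by quadrics, and $(*)$ gives $A\subset Y$. ∎

Fewer than $(q+1)n$ points of $Y$ impose independent conditions on forms of degree $q+1$. Since $a\perp V^{q+1}$, it follows that $|A|=d$. By Bézout's theorem, $\dim V^q=qn=d-n$. Hence
$$K_0=aV^q=V^\perp.\tag{6.1}$$

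### 6.2. A vanishing lemma

Put $T=T_xM=H^0(Y,\mathcal O(1))$.

**Lemma 6.2.** *Let $\Theta$ be a bilinear form on $\mathrm{Sym}^2T$ that depends on its first argument only through its restriction to $Y$. If $\Theta(v'v,v^2)=0$ for all $v,v'\in T$, then $\Theta=0$.*

*Proof.* Polarization gives
$$\Theta(v_1v_2,v_3v_4)+\Theta(v_1v_3,v_2v_4)+\Theta(v_1v_4,v_2v_3)=0 .$$
Write this identity with each $v_i$ in turn in the role of $v_1$. Adding the first two and subtracting the last two shows that $\Theta$ is symmetric. So $\Theta$ is a symmetric form on $H^0(Y,\mathcal O(2))$.

Write $\mathcal O(1)=\mathcal O(n\cdot o)$ for a smooth point $o\in Y$. The pole orders at $o$ are $0,2,3,\dots,n$ in $H^0(\mathcal O(1))$, and $0,2,3,\dots,2n$ in $H^0(\mathcal O(2))$. Choose bases with these pole orders and leading coefficient $1$, and call the second one $(f_i)$.

Suppose $\Theta\ne0$. Let $s$ be minimal such that some $c_i:=\Theta(f_i,f_{s-i})$ is non-zero. Then $c_i=c_{s-i}$. Every quadruple $(i_1,i_2,i_3,i_4)$ in $\{0,2,\dots,n\}$ with sum $s$ gives the equation
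$$c_{i_1+i_2}+c_{i_1+i_3}+c_{i_1+i_4}=0 .$$

Take $i\le s/2$ maximal with $c_i\neq0$, and put $j=s-i$. Suppose there is a non-decreasing quadruple with $i_1+i_2=i$. Its three indices lie between $i$ and $j$, so each term is $c_i$ or $0$, and we get $c_i=0$.

Splitting $i$ and $j$ as evenly as possible produces such a quadruple, except in the cases below. In each of them the listed quadruples force $c_i=0$. For $(3,5)$ we also use that $c_4=0$, by the maximality of $i$.

| $(i,j)$ | quadruples |
|---|---|
| $(2,2)$ | $0004,\ 0022$ |
| $(2,3)$ | $0005,\ 0023$ |
| $(3,3)$ | $0222,\ 0024,\ 0033$ |
| $(3,4)$ | $0025,\ 0034,\ 0223$ |
| $(3,5)$ | $0044,\ 0035$ |
| $(5,5)$ | $2224,\ 2233$ |
| $(2m+1,2m+1)$, $m\ge3$ | $(m-1,m+1,m+1,m+1),\ (m,m,m+1,m+1)$ |

This contradiction proves the lemma. ∎

The lemma is false for $n=3,4$, by a dimension count. This is the reason for the exception in Theorem 1.2.

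**Lemma 6.3.** *Let $\lambda_\alpha$ be non-zero multiples of the $l_\alpha$, let $b\in\mathbb C^d$, and let $Q_\alpha$ be quadratic forms on $T$. Suppose that*
$$\sum_\alpha b_\alpha\lambda_\alpha(v')\lambda_\alpha(v)^{q-1}Q_\alpha(v)=0\qquad\text{for all }v,v'\in T.\tag{6.2}$$
*Then $\sum_\alpha b_\alpha f(\lambda_\alpha)Q_\alpha=0$ for every form $f$ of degree $q$.*

*Proof.* Suppose that (6.2) holds with some integer $j\ge2$ in place of $q$. Fix $v_0$. The part of $(\lambda_\alpha^{j-1}Q_\alpha)(v_0+v)$ that is cubic in $v$ has the form $\lambda_\alpha(v)B_\alpha(v)$, where $B_\alpha$ is quadratic and
$$B_\alpha(v_0)=\binom{j+1}{3}\lambda_\alpha(v_0)^{j-2}Q_\alpha(v_0).$$
The form $\Theta=\sum b_\alpha\lambda_\alpha^2\otimes B_\alpha$ satisfies the hypothesis of Lemma 6.2, so it is zero. Evaluate its second argument at $v_0^2$. This gives (6.2) with $j-1$ in place of $q$ and $b_\alpha\lambda_\alpha(v'')$ in place of $b_\alpha$, for every $v''$. Iterate down to $j=1$. ∎

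### 6.3. Conclusion

Let $\varphi$ generate $E_q$. Since $a$ has full support, $\varphi(x)$ is a complete relation. We can write $\varphi_\alpha(x;s)=\psi_\alpha(x;s)^q$, where $\psi_\alpha$ vanishes simply on $s=u_\alpha(x)$.

On that hypersurface, let $\lambda_\alpha$ and $Q_\alpha$ be the differential and the Hessian of $\psi_\alpha$ with respect to $x$, in some local coordinates. Put $b_\alpha=1/\partial_s\psi_\alpha$. Then $l_\alpha=-b_\alpha\lambda_\alpha$, and by (6.1)
$$K_0=\{(f(\lambda_\alpha))_\alpha:\deg f=q\}.$$
So Lemma 6.3 has the following consequence. If quadratic forms $Q_\alpha$ satisfy (6.2), then $(b_\alpha Q_\alpha(v))_\alpha\in K_0^\perp=V$ for every $v$. That is, *$Q_\alpha=\Gamma(\lambda_\alpha)$ for a single linear map $\Gamma:T^*\to\mathrm{Sym}^2T^*$.*

The relation $\partial_v^{q+1}\varphi(x)$ has value at $x$ proportional to $(\lambda_\alpha(v)^{q-1}Q_\alpha(v))_\alpha$. This vector is orthogonal to $V$, so the Hessians satisfy (6.2). The resulting $\Gamma$ is holomorphic in $x$. It defines a torsion-free connection $\nabla$ such that $\nabla^2\psi_\alpha=0$ wherever $\psi_\alpha=0$. Hence all the leaves are totally geodesic, and
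$$\nabla^2\psi_\alpha=\psi_\alpha W_\alpha$$
for symmetric tensors $W_\alpha(x;s)$.

Now consider the geodesic through $x$ with velocity $v$ and parameter $\tau$. Write $W$ for $W_\alpha(x;s)(v,v)$. Along the geodesic,
$$\psi_\alpha=\psi_\alpha(0)\Big(1+\tfrac12W\tau^2+O(\tau^3)\Big)+\dot\psi_\alpha(0)\Big(\tau+\tfrac16W\tau^3+O(\tau^4)\Big).$$
The coefficient of $\tau^{q+1}$ in $\psi_\alpha^q$ is therefore
$$\tfrac16q(q+2)\,\psi_\alpha(0)\,\dot\psi_\alpha(0)^{q-1}W+O\big(\psi_\alpha(0)^2\big).$$
These coefficients are the components of a relation. That relation lies in $E_1(x)$, and its symbol is proportional to $\big(b_\alpha^{-1}\lambda_\alpha(v)^{q-1}W_\alpha(v,v)\big)_\alpha$, where $W_\alpha$ is now taken at $s=u_\alpha(x)$.

Since $K_1\perp V^2$, the quadratic forms $\lambda_\alpha(v'')W_\alpha$ satisfy (6.2) for every $v''$. So they depend linearly on $\lambda_\alpha$. For fixed $v$, this means that the $\lambda_\alpha$ are eigenvectors of one endomorphism of $T^*$, with eigenvalues $W_\alpha(v,v)$. By general position the endomorphism is scalar. Hence $W_\alpha=W_0$ does not depend on $\alpha$.

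Differentiate $\nabla^2\psi_\alpha=\psi_\alpha W_\alpha$ once more and set $s=u_\alpha(x)$. The curvature of $\nabla$ acts on $\lambda=\lambda_\alpha$ by
$$R(v,v')\lambda=\lambda(v)\,W_0(v',\cdot)-\lambda(v')\,W_0(v,\cdot).$$
The $\lambda_\alpha$ span $T^*$, so this holds for every covector $\lambda$. The projective Weyl tensor therefore vanishes, and $\nabla$ is projectively flat because $n\ge3$.

Thus $\mathcal T$ is linearizable, and it is algebraizable by §1.4. This completes the proof of Theorems 2.2 and 1.2. ∎
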